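# A Short Proof that the 2-Dimensional Constraint Loop Problem is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear constraint loop relates the old and new values of its variables by finitely many linear inequalities. Guilmant, Lefaucheux, Ouaknine and Worrell decided termination for two real variables by showing that every non-terminating loop has a witness made of a linear map, a cone and one transition. We give a short elementary proof of their witness theorem. The theorem was stated for all Minkowski–Weyl convex relations, and we show by example that it is false in that generality. Our proof covers all such relations with a polyhedral recession cone, hence all linear constraint loops in two variables, and also a class of non-polyhedral relations.

## 1 Introduction

Termination is a basic question in program verification, and it is hard even for a single loop with linear arithmetic. A *linear constraint loop* has the form

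$$\mathsf{while}\ (B\mathbf x\ge \mathbf b)\ \mathsf{do}\ \ A\begin{pmatrix}\mathbf x\\ \mathbf x'\end{pmatrix}\ge \mathbf a ,$$

where $\mathbf x$ is the current state, $\mathbf x'$ is the next state, and all coefficients are rational. The permitted pairs $(\mathbf x,\mathbf x')$ form a polyhedron $K$. An *infinite execution* of a relation $K$ is a sequence $(u_n)_{n\in\mathbb N}$ with $(u_n,u_{n+1})\in K$ for every $n$. The loop *terminates* if it has no infinite execution. Our variables range over $\mathbb R$.

For deterministic affine updates, termination was decided over $\mathbb R$ by Tiwari [11], over $\mathbb Q$ by Braverman [3], and over $\mathbb Z$ by Hosseini, Ouaknine and Worrell [6]. The survey [2] covers the wider area. Guilmant, Lefaucheux, Ouaknine and Worrell [5] settled the non-deterministic case for two real variables, and Goliasova and Karimov [4] showed that their criterion can be tested in polynomial time. Recently, Karimov, Ouaknine and Worrell [7] proved decidability over $\mathbb R$ in every dimension.

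The criterion of [5] is the following certificate, a relative of geometric non-termination arguments [8] and recurrent sets [1]. Here $\operatorname{rec}(K)$ is the recession cone of $K$.

**Definition 1** ([5]). Let $E$ be a Euclidean space and let $K\subseteq E^2$ be convex. A *witness* for $K$ is a tuple $(M,C,v,w)$, with $M:E\to E$ linear, $C\subseteq E$ a closed cone and $v,w\in E$, such that

- **(W1)** $MC\subseteq C$;
- **(W2)** $(z,Mz)\in\operatorname{rec}(K)$ for all $z\in C$;
- **(W3)** $(v,w)\in K$;
- **(W4)** $w-v\in C$.

A closed convex cone in the plane is generated by at most four vectors, and (W1) and (W2) need only be checked on generators. For a two-variable loop, the existence of a witness with convex $C$ is therefore an existential sentence over the reals, and so is decidable [4, 5].

The main theorem of [5] (Theorem 2 there) asserts that, when $\dim E\le 2$, an *MW-convex* relation has an infinite execution exactly when it has a witness. MW-convex means that the relation is the sum of a compact convex set and a closed convex cone. **In this generality the assertion is false** (Proposition 3), so some hypothesis must be added. We prove the following, where $\Delta(K)=\{w-v:(v,w)\in K\}$.

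**Theorem 2.** *Let $E$ be a Euclidean space with $\dim E\le2$, and let $K\subseteq E^2$ be non-empty and MW-convex. Assume that*

- **(a)** *$\operatorname{rec}(K)$ is polyhedral, or*
- **(b)** *$\Delta(K)$ is closed and $\operatorname{rec}(K)$ contains no pair $(0,b)$ with $b\ne0$.*

*Then $K$ has an infinite execution if and only if it has a witness. The cone of the witness can be taken convex.*

**Proposition 3.** *There are MW-convex relations on $\mathbb R^2$ that have an infinite execution but no witness. Moreover, neither half of* (b) *suffices by itself.*

Condition (a) holds for every polyhedron, so the decidability result of [5] stands. It also holds for every MW-convex relation when $\dim E\le1$. The argument of [5] fails at its Lemma 12, which claims that linear images of closed convex cones are closed. By a theorem of Mirkil [9], a closed convex cone has this property only if it is polyhedral. Thus (a) describes exactly the relations whose recession cone satisfies that lemma.

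**Comparison with earlier proofs.** The proof in [5] develops multi-scale expansions of sequences, treats bounded executions and dimension 1 first, and then distinguishes six cases. The results of [7] give Theorem 2 for polyhedra in every dimension. They are obtained by induction on the dimension, using Kakutani's theorem, growth estimates and a quotient-and-lift construction. Our proof is confined to the plane. It has two cases and uses only compactness, separation and the Minkowski–Weyl theorem.

Several ingredients are not new. Proposition 8, the cone of asymptotic directions, the division into our two cases, and the idea of Step 1 of Proposition 9 come from [5]. The norm bound in that step is standard and also appears as [7, Lemma 5]. Displacements $w-v$ are used systematically in [1].

The savings come from three places:

- One separation lemma replaces the averaging arguments of [5].
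- Their longest case is replaced by looking at the first step at which a suitable coordinate increases.
- Their reduction to dimension 1 is replaced by an explicit cone.

## 2 Preliminaries

### 2.1 Key Notations

We write $\mathbb R_+=[0,\infty)$, and $\operatorname{cone}(G)$ for the set of non-negative linear combinations of elements of $G$. A *form* is a real-valued linear map. A form $f$ is *bounded above along* a sequence $u$ if $\sup_n f(u_n)<\infty$. The linear map $\Delta:E^2\to E$ is given by $\Delta(v,w)=w-v$.

### 2.2 Convex Sets

The *recession cone* of a non-empty convex set $K$ is $\operatorname{rec}(K)=\{r:K+\mathbb R_+r\subseteq K\}$. It is a convex cone, and it is closed if $K$ is closed. We use three textbook facts about finite-dimensional spaces (see [10]).

- **(F1)** *Minkowski–Weyl.* A convex cone is finitely generated if and only if it is defined by finitely many inequalities $f\le0$, where each $f$ is a form. Such cones are called *polyhedral*. They are closed, and their sums and linear images are polyhedral.
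- **(F2)** *Separation.* If a closed convex set does not contain $0$, then some form is at least $1$ on it.
- **(F3)** *Planar cones.* A closed convex cone in the plane is $\{0\}$, a ray, a line, a sector of angle less than $\pi$, a half-plane or the plane. So it is generated by a linearly independent set together with the negatives of some members of that set. In particular it is polyhedral.

### 2.3 Minkowski–Weyl Convex Sets

A closed convex set $K$ is *MW-convex* if $K=K'+\operatorname{rec}(K)$ for some compact convex set $K'$. Until Section 3.4, we fix a non-empty MW-convex set $K\subseteq E^2$ and write

$$K=K'+R,\qquad R=\operatorname{rec}(K).$$

Note that $K'\subseteq K$. We call $z'$ an *$R$-successor* of $z$ if $(z,z')\in R$. Since $M$ is linear and $R$ is a convex cone, we have the following.

**Remark 4.** Let $C=\operatorname{cone}(G)$. If $Mg$ is an $R$-successor of $g$ lying in $C$ for each $g\in G$, then $M$ and $C$ satisfy (W1) and (W2).

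Conditions (W3) and (W4) ask that $C$ meet $\Delta(K)$. The next lemma says what happens when it does not.

**Lemma 5.** *Suppose that $\dim E=2$ and that $\Delta(K)$ is closed. Let $C\subseteq E$ be a closed convex cone disjoint from $\Delta(K)$. Then there is a form $f$ with*

$$f\le0\text{ on }C,\qquad f\ge0\text{ on }\Delta(R),\qquad f\ge1\text{ on }\Delta(K).$$

*In particular, $f(u_{n+1})\ge f(u_n)+1$ along every infinite execution $u$.*

*Proof.* Let $H$ be the closure of $\Delta(R)$. As $\Delta(K)=\Delta(K')+\Delta(R)$ is closed, it equals $\Delta(K')+H$. The cone $H-C$ is closed by (F3) and (F1), and $\Delta(K')$ is compact. Hence the convex set $\Delta(K)-C=\Delta(K')+(H-C)$ is closed. It does not contain $0$, so (F2) gives a form $f$ with

$$f(d+r-c)\ge1\qquad\text{for all } d\in\Delta(K),\ r\in\Delta(R),\ c\in C.$$

Taking $r=c=0$ gives the third inequality. Scaling $c$ gives the first, and scaling $r$ gives the second. ∎

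### 2.4 Asymptotic Directions

**Definition 6.** Let $u$ be an infinite execution of $K$. An *asymptotic direction* of $u$ is a limit of vectors $t_ku_{n_k}$, where $n_k\in\mathbb N$, $t_k>0$ and $t_k\to0$. We write $A_u$ for the smallest closed convex cone containing all asymptotic directions. A *free direction* of $u$ is a non-zero vector $b\in A_u$ with $(0,b)\in R$.

**Lemma 7.** *Let $u$ be an infinite execution of $K$.*

1. *If a form $f$ is bounded above along $u$, then $f\le0$ on $A_u$.*
2. *If $u$ is unbounded, then $A_u\ne\{0\}$.*
3. *If $t_k>0$, $t_k\to0$ and $t_k(u_{n_k},u_{n_k+1})\to(z,z')$, then $(z,z')\in R\cap(A_u\times A_u)$.*

*Proof.* For (1), we have $f(t_ku_{n_k})\le t_k\sup_nf(u_n)$, and the right side tends to $0$. So the closed convex cone $\{f\le0\}$ contains every asymptotic direction. For (2), take a limit point of $u_{n_k}/\|u_{n_k}\|$, where $\|u_{n_k}\|\to\infty$. For (3), both $z$ and $z'$ are asymptotic directions. Also $t_k(u_{n_k},u_{n_k+1})\in t_kK'+R$, where $K'$ is bounded and $R$ is closed, so the limit lies in $R$. ∎

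## 3 Deciding the Constraint Loop Problem

Section 3.1 turns a witness into an execution. Sections 3.2 and 3.3 prove the converse, first for executions without a free direction and then for executions with one. Section 3.4 gives the counterexamples.

### 3.1 A Sufficient Condition for the Existence of an Execution

**Proposition 8** ([5, Proposition 27]). *If $K$ has a witness, then it has an infinite execution.*

*Proof.* Put $d_n=M^n(w-v)$, which lies in $C$ by (W4) and (W1). Let $u_0=v$ and $u_{n+1}=u_n+d_n$. Then $(u_0,u_1)=(v,w)\in K$, and

$$(u_{n+1},u_{n+2})=(u_n,u_{n+1})+(d_n,Md_n).$$

The last term lies in $R$ by (W2), so by induction $(u_n,u_{n+1})\in K$ for all $n$. ∎

### 3.2 Necessary Condition for an Execution without a Free Direction

**Proposition 9.** *Suppose that $\dim E=2$ and that $\Delta(K)$ is closed. If $K$ has an infinite execution $u$ with no free direction, then it has a witness.*

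*Proof.* Write $A=A_u$ and $R_A=R\cap(A\times A)$. By hypothesis, the closed convex cone $R_A$ contains no pair $(0,b)$ with $b\neq 0$.

**Step 1: some linear map $M$ satisfies (W1) and (W2) for the cone $A$.**

Compactness of the set of unit vectors of $R_A$ gives a constant $L$ with $\|z'\|\le L\|z\|$ for all $(z,z')\in R_A$. Hence the projection $P$ of $R_A$ to its first component is a *closed* convex cone.

Let $z=\lim t_ku_{n_k}$ be an asymptotic direction. The sequence $t_ku_{n_k+1}$ is bounded. Otherwise, a subsequence of $(u_{n_k},u_{n_k+1})/\|u_{n_k+1}\|$ would converge to a pair $(0,b)$ with $\|b\|=1$, and this pair would lie in $R_A$ by Lemma 7(3). So $t_ku_{n_k+1}$ has a limit point $z'$, and $(z,z')\in R_A$ by Lemma 7(3).

Thus $P$ contains every asymptotic direction, and so $P=A$. That is, each element of $A$ has an $R$-successor in $A$.

By (F3), $A$ is generated by a linearly independent set $G$ and the negatives of some of its members. Choose a linear map $M$ with $(g,Mg)\in R_A$ for each $g\in G$. If also $-g\in A$, take $g'$ with $(-g,g')\in R_A$. Adding the two pairs gives $(0,Mg+g')\in R_A$, so $g'=M(-g)$. Remark 4 now applies.

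**Step 2: choosing coordinates.**

If $A$ meets $\Delta(K)$, we have a witness. Otherwise, let $y$ be the form given by Lemma 5 for the cone $A$. Then $y\le0$ on $A$ and $y(u_n)\to+\infty$. Lemma 7(1), applied to $-y$, shows that $y=0$ on $A$. Lemma 7(2) gives a non-zero $e\in A$. Hence $A\subseteq\ker y=\mathbb Re$.

Fix $m$ so large that $y(u_m-p)\ge1$ for all $(p,q)\in K'$. Then $y\ge1$ on the compact set

$$S=\{u_m-p:(p,q)\in K'\}\ \cup\ \{q-p:(p,q)\in K'\}.$$

Take a form $x$ with $x(e)=1$. After subtracting a large multiple of $y$ from it, we may assume that $x\le0$ on $S$. We use $(x,y)$ as coordinates on $E$, so that $e=(1,0)$.

**Step 3: the first increase of $x$.**

By Lemma 7(1), $x$ is not bounded above along $u$. Let $n\ge m$ be least such that $x(u_{n+1})>x(u_n)$. Then $x(u_n)\le x(u_m)$ and $y(u_n)\ge y(u_m)$. Write

$$(u_n,u_{n+1})=(p,q)+(z,z'),\qquad (p,q)\in K',\quad(z,z')\in R.$$

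Since $z=(u_n-u_m)+(u_m-p)$ and $u_m-p\in S$, we have $x(z)\le0$ and $y(z)\ge1$. Therefore $e,z$ is a basis of $E$, and the closed convex cone

$$C=A+\mathbb R_+z\ \supseteq\ \operatorname{cone}\{e,z\}$$

contains the quadrant $\{x\ge0,\ y\ge0\}$. This quadrant contains the following two vectors.

- The step $u_{n+1}-u_n$. Its $x$-coordinate is positive by the choice of $n$, and its $y$-coordinate is at least $1$.
- The vector $z'-z=(u_{n+1}-u_n)-(q-p)$. Its $x$-coordinate is positive because $q-p\in S$. Its $y$-coordinate is non-negative because $z'-z\in\Delta(R)$.

Hence $u_{n+1}-u_n\in C$ and $z'=z+(z'-z)\in C$. Define a linear map $N$ by $Ne=Me$ and $Nz=z'$. It agrees with $M$ on $A\subseteq\mathbb Re$. By Remark 4, $(N,C,u_n,u_{n+1})$ is a witness. ∎

### 3.3 Necessary Condition for an Execution with a Free Direction

**Proposition 10.** *Suppose that $\dim E=2$, that $\Delta(K)$ is closed and that $R$ is polyhedral. If $K$ has an infinite execution $u$ with a free direction $b$, then it has a witness.*

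*Proof.* Take coordinates $(x,y)$ in which $b=(1,0)$. Let $\Sigma$ consist of $0$ and those $\varepsilon\in\{-1,1\}$ for which $\varepsilon y$ is not bounded above along $u$. Put

$$W=\mathbb R\times\operatorname{cone}(\Sigma).$$

This is the $x$-axis, a half-plane or the plane, and $u$ stays within bounded distance of it. A form that vanishes at $b$ is a multiple of $y$. Hence, for every form $f$ with $f(b)=0$,

$$f\text{ is bounded above along }u\iff f\le0\text{ on }W.\tag{$*$}$$

**Step 1: some $(v,w)\in K$ has $w-v\in W$.**

Otherwise, Lemma 5 gives a form $f$ with $f\le0$ on $W$ and $f(u_n)\to+\infty$. Since $\pm b\in W$, we have $f(b)=0$, and this contradicts $(*)$.

**Step 2: for large $t$, each point $(t,\varepsilon)$ with $\varepsilon\in\Sigma$ has an $R$-successor in $W$.**

A vector $z$ has an $R$-successor in $W$ exactly when $(z,0)$ belongs to the cone $Q=R-(\{0\}\times W)$. By (F1), $Q$ is defined by finitely many inequalities $F_i\le0$. Put $f_i(z)=F_i(z,0)$. The points

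$$(u_n,0)=(u_n,u_{n+1})-(0,u_{n+1})$$

stay within bounded distance of $Q$, so each $f_i$ is bounded above along $u$. By Lemma 7(1), $f_i(b)\le0$.

If $f_i(b)<0$, then $f_i(t,\varepsilon)\le0$ for all large $t$. If $f_i(b)=0$, then $f_i(t,\varepsilon)\le0$ for all $t$, by $(*)$. This proves the claim.

**Step 3: the witness.**

Fix $t>0$ as in Step 2. The set $G=\{(t,\min\Sigma),(t,\max\Sigma)\}$ has one or two elements and is linearly independent. It generates the cone

$$C=\{(x,y)\in W: x\ge t|y|\}.$$

Adding a large positive multiple of $b$ moves any given point of $W$ into $C$. Since $(0,b)\in R$, making this addition in the second component of a pair preserves membership of $R$ and of $K$.

So by Step 2, each $g\in G$ has an $R$-successor in $C$. Let $M$ be a linear map sending each $g$ to such a successor. Likewise, by Step 1, there is $(v,w)\in K$ with $w-v\in C$. By Remark 4, $(M,C,v,w)$ is a witness. ∎

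**Proof of Theorem 2.** One direction is Proposition 8. For the other, let $u$ be an infinite execution, and suppose first that $\dim E=2$.

Under (a), the set $\Delta(K)=\Delta(K')+\Delta(R)$ is the sum of a compact set and a polyhedral cone, so it is closed. Then Proposition 9 or Proposition 10 applies. Under (b), $u$ has no free direction and Proposition 9 applies. All the cones constructed are convex.

If $\dim E<2$, embed $E$ in a plane and take a witness there. Then $v,w\in E$ by (W3), and $C\subseteq E$ by (W2). Restricting $M$ to $E$ and composing it with the orthogonal projection onto $E$ does not change it on $C$. This gives a witness in $E$. ∎

### 3.4 Failure of the Necessary Condition for General MW-Convex Sets

**Proof of Proposition 3.** Write points of $\mathbb R^2\times\mathbb R^2$ as $(x,y,x',y')$. For $0<\theta<1$, the function $\alpha^\theta\beta^{1-\theta}$ is concave and positively homogeneous on $\mathbb R_+^2$. Hence

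$$\{(\alpha,\beta,\gamma):\alpha,\beta\ge0,\ \alpha^\theta\beta^{1-\theta}\ge|\gamma|\}$$

is a closed convex cone. Taking $\theta=1/2$ and $\theta=1/3$ shows that the sets $R_1$ and $R_2$ below are closed convex cones. Each $K_i$ is a translate of $R_i$, so it is MW-convex with recession cone $R_i$.

**First example.** Let

$$R_1=\{y'=y\ge0,\ \ x'\ge x,\ \ (x'-x)\,y\ge x^2\},\qquad K_1=R_1+(0,0,1,0).$$

Explicitly,

$$K_1=\{y'=y\ge0,\ \ x'\ge x+1,\ \ (x'-x-1)\,y\ge x^2\}.$$

It has the infinite execution $u_n=(x_n,1)$, where $x_0=0$ and $x_{n+1}=x_n^2+x_n+1$. The set $\Delta(K_1)=[1,\infty)\times\{0\}$ is closed.

In a witness we would have $w-v=(\xi,0)$ with $\xi\ge1$. By (W4) and (W2), this vector would have an $R_1$-successor, which forces $0\ge\xi^2$. So there is no witness.

The projection of $R_1$ to $(x,y)$ is $\{y>0\}\cup\{(0,0)\}$. This set is not closed, so $R_1$ also refutes Lemma 12 of [5].

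**Second example.** Let

$$R_2=\{x\ge0,\ \ y\le y'\le0,\ \ (y'-y)\,x^2\ge|x'-x|^3\},\qquad K_2=R_2+(0,0,-1,0).$$

Explicitly,

$$K_2=\{x\ge0,\ \ y\le y'\le0,\ \ (y'-y)\,x^2\ge|x'-x+1|^3\}.$$

In $R_2$, the equations $x=y=0$ force $x'=y'=0$, so the second half of (b) holds. The points $(n,-16/n)$ for $n\ge1$ form an infinite execution, because $16n/(n+1)\ge8$.

In a witness, write $w-v=(\xi,\eta)$. By (W3), $\eta\ge0$. By (W4) and (W2), $\xi\ge0$ and $\eta\le0$. Hence $\eta=0$, and the last constraint of $K_2$ gives $\xi=-1$, a contradiction. ∎
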